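\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\sub}{\subseteq}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\pwmf}{\mathcal P(\omega)/\mathrm{Fin}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\ma}{\ensuremath{\mathsf{MA}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\rest}{\!\restriction\!}

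\begin{document}

\title[When $\pwmf$ does know its right hand from its left]{When $\pwmf$ does know its right hand from its left}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brian proved that the Continuum Hypothesis makes the shift automorphism $\s$ of $\pwmf$ conjugate to its inverse. We sharpen this implication to an equivalence. Namely, \ch\ holds if and only if Martin's Axiom holds and $\s$ is conjugate to $\s^{-1}$, and also if and only if $\s$ is conjugate to $\s^{-1}$ after $\aleph_1$ Cohen reals are added. Conjugacy is likewise equivalent to \ch\ after any finite support iteration of nontrivial Knaster posets whose length has uncountable cofinality.

We also show that after adding at least $\aleph_2$ Cohen reals, the powers of $\s$ are the only automorphisms that commute with $\s$. Hence the existence of a nontrivial automorphism does not imply the existence of one commuting with the shift.
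\end{abstract}

\maketitle

\section{Introduction}

Write $[A]$ for the class of a set $A\sub\w$ in the Boolean algebra $\pwmf$. The \emph{shift} is the automorphism $\s$ given by $\s([A])=[A+1]$. We say that an automorphism $\phi$ \emph{reverses the shift} if
\[
\phi\circ\s=\s^{-1}\circ\phi .
\]
So $\s$ and $\s^{-1}$ are conjugate exactly when some automorphism reverses the shift. In topological terms, this says that the shift on $\w^*$ and its inverse are isomorphic dynamical systems. Settling a problem that goes back to van Douwen, Brian proved the following.

\begin{theorem}[Brian \cite{Brian}]\label{thm:Brian}
If \ch\ holds, then $\s$ and $\s^{-1}$ are conjugate.
\end{theorem}

Our purpose is to show that this theorem can be strengthened to a characterization of \ch. Recall that a poset is \emph{$\s$-$d$-linked} if it is a countable union of sets in each of which any $d$ conditions have a common extension. It is \emph{Knaster} if every uncountable set of conditions has an uncountable pairwise compatible subset. We call it \emph{nontrivial} if it has two incompatible conditions.

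\begin{maintheorem}
The following are equivalent.
\begin{enumerate}
\item \ch.
\item $\s$ and $\s^{-1}$ are conjugate, and Martin's Axiom holds.
\item $\s$ and $\s^{-1}$ are conjugate, and for some $d\geq 2$, Martin's Axiom holds for $\s$-$d$-linked posets.
\item Adding $\aleph_1$ Cohen reals forces that $\s$ and $\s^{-1}$ are conjugate.
\end{enumerate}
Moreover, suppose $V[G]$ is an extension of $V$ by a finite support iteration of nontrivial Knaster posets whose length has uncountable cofinality. Then in $V[G]$, the maps $\s$ and $\s^{-1}$ are conjugate if and only if \ch\ holds.
\end{maintheorem}

The implications from $(1)$ come from Theorem~\ref{thm:Brian}. The converse implications are what is new. In Cohen models we obtain a much stronger conclusion.

\begin{theorem}\label{thm:Cohen}
After adding at least $\aleph_2$ Cohen reals to any model of \zfc, every automorphism $\phi$ of $\pwmf$ with $\phi\circ\s\circ\phi^{-1}\in\{\s,\s^{-1}\}$ is a power of $\s$.
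\end{theorem}

The earlier work closest to these results is as follows.

\begin{itemize}
\item[$\circ$] An automorphism is \emph{trivial} if it is induced by a bijection between cofinite subsets of $\w$. Van Douwen \cite{vD} showed that no trivial automorphism reverses the shift. So $\s$ and $\s^{-1}$ are not conjugate whenever all automorphisms are trivial. This happens in Shelah's model \cite{Shelah}, under $\mathsf{OCA}$ \cite{DFV}, and in Dow's models with large continuum \cite{Dow}. The earlier proofs of non-conjugacy known to us all take this route.

\item[$\circ$] That route is closed under the hypotheses considered here. Veli\v{c}kovi\'c \cite{Vel} showed that $\ma_{\aleph_1}$ is consistent with nontrivial automorphisms, and Shelah and Stepr\={a}ns \cite{SS2} obtained nowhere trivial ones together with \ma\ and a large continuum. When $\aleph_2$ Cohen reals are added to a model of \ch, every automorphism of the ground model extends to the new model \cite{SS1}. Brian and Dow \cite{BD2} proved this for higher Cohen models. By our theorem, no such extension reverses the shift.

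\item[$\circ$] Brian and Farah \cite{BF} extended Theorem~\ref{thm:Brian} to a classification. Under \ch, two trivial automorphisms are conjugate if and only if they give elementarily equivalent structures and their indices have the same parity. We show in Section~\ref{sec:cor} that under $\ma+\neg\ch$, the index itself is a conjugacy invariant.

\item[$\circ$] Brian \cite{Brian} showed that if a nontrivial automorphism exists, then there is one that commutes with $\s$ or one that is conjugate to $\s$. He left open whether either alternative follows on its own. Theorem~\ref{thm:Cohen} and \cite{SS1} show that the first does not.
\end{itemize}

The idea of the proof is that a tree has a direction. A node of $2^{<\w}$ determines its parent, but not which child a given branch will visit. An automorphism reversing the shift carries the branches of $2^{<\w}$ to an almost disjoint family in which the present point determines, to any prescribed finite accuracy, the \emph{next} one. We call such families predictable. Under the hypotheses of the Main Theorem, the failure of \ch\ lets us find a coloring that defeats the prediction.

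The forcing arguments have familiar models. The poset in Section~\ref{sec:MA} is in the spirit of Kunen's poset for freezing a gap, and of the work of Roitman and Soukup on Luzin families \cite{RS}. The use of a Cohen real in Section~\ref{sec:iter} resembles Todor\v{c}evi\'c's construction of a destructible gap from a Cohen real. Section~\ref{sec:Cohen} exploits the countability of Cohen forcing in much the way that \cite{SS1} does.

The ideal result would be a criterion for conjugacy in \zfc\ with no side hypothesis. We have not found one, and we do not claim that conjugacy alone implies \ch. The point at which our method stops is described at the end of the paper.

Section~\ref{sec:plan} derives the Main Theorem from three lemmas, which are proved in Sections~\ref{sec:return}--\ref{sec:iter}. Theorem~\ref{thm:Cohen} is proved in Section~\ref{sec:Cohen}, and Section~\ref{sec:cor} collects some consequences. For standard facts about forcing we refer to \cite{Kunen}.

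\section{Telling the future}\label{sec:plan}

Throughout, ``almost all'' means all but finitely many, and a \emph{coloring} is a function from $\w$ to a finite set. If $B\sub\w$ is infinite and $n\in B$, then $n^B$ denotes the least member of $B$ above $n$.

\begin{definition}
A family $\A$ of infinite subsets of $\w$ is \emph{predictable} if for every coloring $t$ there is a coloring $t'$ such that, for every $B\in\A$,
\[
t'(n)=t(n^B)\quad\text{for almost all }n\in B.
\]
\end{definition}

Thus $t'$ announces the color of the next point of $B$, without being told which $B$ it is following. Every subfamily of a predictable family is predictable.

\begin{lemma}[Prediction Lemma]\label{lem:pred}
If $\s$ and $\s^{-1}$ are conjugate, then there is a predictable almost disjoint family of size $\mathfrak c$.
\end{lemma}

\begin{lemma}\label{lem:MA}
Let $d\geq2$, and assume $\ma_{\aleph_1}$ for $\s$-$d$-linked posets. Then no uncountable almost disjoint family is predictable.
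\end{lemma}

\begin{lemma}\label{lem:iter}
Let $M[G]$ be an extension of a model $M$ of \zfc\ by a finite support iteration of nontrivial Knaster posets, of infinite length. In $M[G]$, no uncountable almost disjoint family whose members all belong to $M$ is predictable.
\end{lemma}

Granting these lemmas, we can prove the Main Theorem at once.

\begin{proof}[Proof of the Main Theorem]
The implication $(1)\Rightarrow(2)$ follows from Theorem~\ref{thm:Brian}, since \ch\ implies \ma. The implication $(2)\Rightarrow(3)$ is clear. If \ch\ fails, then Martin's Axiom for a class of posets includes $\ma_{\aleph_1}$ for that class. So Lemmas~\ref{lem:pred} and~\ref{lem:MA} give $(3)\Rightarrow(1)$.

Next let $V[G]$ be as in the last part of the theorem, and let $\delta$ be the length of the iteration. If \ch\ holds in $V[G]$, then Theorem~\ref{thm:Brian} applies there. Suppose that \ch\ fails in $V[G]$ and yet $\s$ and $\s^{-1}$ are conjugate. Lemma~\ref{lem:pred} gives a predictable almost disjoint family $\A$ with $|\A|\geq\aleph_2$.

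Since the iteration is ccc and $\mathrm{cf}(\delta)>\w$, each member of $\A$ lies in $V[G_\alpha]$ for some $\alpha<\delta$. In fact a single $V[G_\alpha]$ contains uncountably many members of $\A$. If $\mathrm{cf}(\delta)=\w_1$, this follows from the pigeonhole principle. If $\mathrm{cf}(\delta)>\w_1$, then any $\aleph_1$ members of $\A$ appear by some stage. But $V[G]$ is an extension of $M=V[G_\alpha]$ by the rest of the iteration, which has infinite length. This contradicts Lemma~\ref{lem:iter}.

Finally, $\Fn(\w_1,2)$ is an iteration of this kind, and forcing with it does not change the value of $\mathfrak c$. This gives $(1)\Leftrightarrow(4)$.
\end{proof}

We will refute predictability by looking at the place where two sets part for the last time.

\begin{definition}
Let $B$ and $C$ be almost disjoint infinite sets with $B\cap C\neq\emptyset$, and let $n=\max(B\cap C)$. The \emph{fork} of $B$ and $C$ is the pair $\{n^B,n^C\}$. Its two points are distinct, and both are larger than $n$.

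Given a coloring $t$ and $m\in\w$, a family $\B$ is \emph{$(t,m)$-calm} if $t(n^B)=t(n^C)$ whenever $B,C\in\B$ and $m\leq n\in B\cap C$.
\end{definition}

\begin{lemma}\label{lem:calm}
Let $\A$ be an uncountable almost disjoint family of infinite sets.
\begin{enumerate}
\item For every $m$ there are distinct $B,C\in\A$ that meet, with $\max(B\cap C)\geq m$.
\item If $\A$ is predictable and $t$ is a coloring, then for some $m$ there is an uncountable $(t,m)$-calm subfamily of $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(1)$, the map $B\mapsto\min(B\setminus m)$ cannot be injective on $\A$. For $(2)$, let $t'$ be as in the definition of predictability. There is a single $m$ such that uncountably many $B\in\A$ satisfy $t'(n)=t(n^B)$ for all $n\in B\setminus m$. These sets form a $(t,m)$-calm family.
\end{proof}

\section{The Prediction Lemma: return maps}\label{sec:return}

For infinite $A\sub\w$, let $\s_A$ be the automorphism of $\{x\in\pwmf: x\leq[A]\}$ defined by
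\[
\s_A([X])=[\{n^A:n\in X\}]\qquad(X\sub A).
\]
This is the first return map of the shift to $A$. Its inverse sends $[X]$ to $[\{n\in A:n^A\in X\}]$. The next lemma says that an automorphism which preserves or reverses the shift does the same to every return map.

\begin{lemma}\label{lem:return}
Let $\phi$ be an automorphism of $\pwmf$ with $\phi\circ\s=\s^\varepsilon\circ\phi$, where $\varepsilon=\pm1$. If $A$ is infinite and $\phi([A])=[B]$, then
\[
\phi(\s_A(x))=\s_B^{\,\varepsilon}(\phi(x))\quad\text{for all }x\leq[A].
\]
\end{lemma}

\begin{proof}
Let $a=[A]$ and $b=[B]$. We claim that for $x,y\leq a$, we have $\s_A(x)=y$ if and only if there is some $u\in\pwmf$ with
\begin{equation}\label{eq:return}
u\wedge a=x,\qquad \s(u)\wedge a=y,\qquad u\mathbin{\triangle}\s(u)\leq a .
\end{equation}
If $x=[X]$ with $X\sub A$ and $y=\s_A(x)$, then the class of $\bigcup_{n\in X}[n,n^A)$ satisfies \eqref{eq:return}. Conversely, suppose $u=[U]$ satisfies \eqref{eq:return}. The third condition implies that for almost all $n\in A$, the interval $[n,n^A)$ is contained in $U$ or disjoint from it. For such $n$, we have $n\in U$ if and only if $n^A\in U+1$. Hence $\s_A(u\wedge a)=\s(u)\wedge a$, which proves the claim. The claim holds equally for $B$.

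Now let $y=\s_A(x)$, and fix $u$ satisfying \eqref{eq:return}. If $\varepsilon=1$, then $\phi(u)$ witnesses that $\s_B(\phi(x))=\phi(y)$. If $\varepsilon=-1$, put $v=\phi(\s(u))$, so that $\s(v)=\phi(u)$. Applying $\phi$ to \eqref{eq:return} gives
\[
v\wedge b=\phi(y),\qquad \s(v)\wedge b=\phi(x),\qquad v\mathbin{\triangle}\s(v)\leq b .
\]
Therefore $\s_B(\phi(y))=\phi(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pred}]
Suppose $\phi$ reverses the shift. Identify $2^{<\w}$ with $\w$ in such a way that shorter sequences come before longer ones. For $r\in2^\w$, let $A_r=\{r\rest i:i\in\w\}$, and choose $B_r$ with $\phi([A_r])=[B_r]$. The sets $B_r$ form an almost disjoint family of size $\mathfrak c$. We show that it is predictable.

For $S\sub2^{<\w}$, let $S^+$ be the set of immediate successors in $2^{<\w}$ of members of $S$. The point of $A_r$ following $r\rest i$ is $r\rest(i+1)$, so
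\[
\s_{A_r}([A_r\cap S])=[A_r\cap S^+]\quad\text{for every }r\in 2^\w.
\]
Given $T\sub\w$, choose $S$ with $\phi([S])=[T]$, and then choose $T'$ with $\phi([S^+])=[T']$. These choices do not depend on $r$. By Lemma~\ref{lem:return},
\[
\s_{B_r}^{-1}([B_r\cap T])=[B_r\cap T']\quad\text{for every }r\in 2^\w.
\]
In other words, for almost all $n\in B_r$ we have $n\in T'$ if and only if $n^{B_r}\in T$.

Now let $t:\w\to k$ be a coloring. For each $j<k$, apply the previous paragraph to $T_j=t^{-1}(j)$ to obtain $T_j'$. Let $t'(n)$ be the least $j$ with $n\in T'_j$, or $0$ if there is no such $j$. Then for every $r$, we have $t'(n)=t(n^{B_r})$ for almost all $n\in B_r$.
\end{proof}

\section{Spoiling the prediction, part 1: Martin's Axiom}\label{sec:MA}

Fix $d\geq2$ and an almost disjoint family $\A=\{B_\alpha:\alpha<\w_1\}$ of distinct infinite sets. We will force a coloring that separates all the forks of an uncountable subfamily.

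\begin{definition}
A condition in $\QQ_\A$ is a pair $(s,F)$, where $s:\ell\to d^2$ for some $\ell\in\w$, and $F$ is a finite subset of $\A$. We require that every fork of two members of $F$ is contained in $\ell$, and that $s$ gives its two points different colors. Conditions are ordered by inclusion in both coordinates.
\end{definition}

\begin{lemma}\label{lem:linked}
The poset $\QQ_\A$ is $\s$-$d$-linked.
\end{lemma}

\begin{proof}
Define the \emph{trace} of a condition $(s,F)$ to be $(s,\{B\cap\ell:B\in F\})$, where $\ell$ is the domain of $s$. There are countably many traces. Let $(s,F_0),\dots,(s,F_{d-1})$ have the same trace, and let $F=\bigcup_{i<d}F_i$. We must extend $s$ so that it separates every fork of two members of $F$.

If distinct $B,C\in F_i$ both contain $n$, then $n\leq\max(B\cap C)$, so $n^B<\ell$ by the definition of a condition. Thus:
\begin{itemize}
\item[$(*)$] If $n\in B\in F_i$ and $n^B\geq\ell$, then no other member of $F_i$ contains $n$.
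\end{itemize}
In particular, each $n\geq\ell$ lies in at most one member of each $F_i$.

\smallskip
\noindent\textbf{Claim 1:} Each fork of two members of $F$ is either already separated by $s$, or else disjoint from $\ell$.

\smallskip
Let $B\in F_i$ and $C\in F_j$ be distinct, with $n=\max(B\cap C)$. If $n\geq\ell$, the fork is disjoint from $\ell$. So suppose $n<\ell$, and choose $B'\in F_j$ with $B'\cap\ell=B\cap\ell$.

If $B'=C$, then $B$ and $C$ agree below $\ell$. Hence $n$ is the last point of each of them below $\ell$, and the fork is disjoint from $\ell$.

If $B'\neq C$, then $B'\cap C\sub\ell$ by $(*)$, and therefore $B'\cap C=B\cap C$. The fork $\{n^{B'},n^C\}$ of $B'$ and $C$ is contained in $\ell$ and separated by $s$. Since $n^{B'}<\ell$, we have $n^{B'}=n^B$, so this is also the fork of $B$ and $C$. \hfill$\dashv$

\smallskip
\noindent\textbf{Claim 2:} Each $x\geq\ell$ belongs to at most $d(d-1)$ forks of members of $F$.

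\smallskip
At most $d$ members of $F$ contain $x$. Let $B$ be one of them, and suppose $x=n^B$. We check that each $F_j$ has at most one member containing $n$. For $n\geq\ell$ this was noted above. For $n<\ell$, choose $B'\in F_j$ with $B'\cap\ell=B\cap\ell$. Then $n\in B'$ and $n^{B'}\geq\ell$, so $(*)$ applies.

Thus at most $d-1$ members of $F$ other than $B$ contain $n$. Every fork containing $x$ has the form $\{x,n^C\}$ for one of these sets $B$ and one of the corresponding sets $C$. \hfill$\dashv$

\smallskip
The forks not yet separated by $s$ are therefore the edges of a finite graph on $\w\setminus\ell$ in which all degrees are less than $d^2$. A greedy coloring of this graph with $d^2$ colors extends $s$ to some $s'$ such that $(s',F)$ is a condition. This condition extends every $(s,F_i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:MA}]
It suffices to show that a family $\A$ as above is not predictable. For $\alpha<\w_1$, let $D_\alpha$ be the set of conditions $(s,F)$ such that $B_\beta\in F$ for some $\beta\geq\alpha$.

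There is a condition $p$ below which every $D_\alpha$ is dense. Otherwise, there would be a maximal antichain each of whose members is incompatible with every element of some $D_\alpha$. The antichain is countable, and the $D_\alpha$ decrease, so one $\alpha$ would serve for all its members. But $(\emptyset,\{B_\alpha\})\in D_\alpha$, which contradicts maximality.

By Lemma~\ref{lem:linked} and our assumption, there is a filter below $p$ meeting every $D_\alpha$. It yields an uncountable $\B\sub\A$ and a coloring $t:\w\to d^2$ that separates every fork of two members of $\B$. (If the union of the first coordinates is not total, extend it arbitrarily.) By Lemma~\ref{lem:calm}(1), no uncountable subfamily of $\B$ is $(t,m)$-calm for any $m$. By Lemma~\ref{lem:calm}(2), $\B$ is not predictable, and so neither is $\A$.
\end{proof}

\section{Spoiling the prediction, part 2: finite support iterations}\label{sec:iter}

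In a finite support iteration, the first $\w$ steps add a coloring that spoils the prediction. The Knaster property then prevents the later steps from repairing the damage.

\begin{proof}[Proof of Lemma~\ref{lem:iter}]
Write the iteration as $\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\delta\rangle$. For $n\in\w$, fix names $\dot q^0_n$ and $\dot q^1_n$ for incompatible conditions in $\dot\QQ_n$. Define $t:\w\to2$ in $M[G_\w]$ by letting $t(n)=0$ if and only if the generic filter on $\QQ_n$ contains $q^0_n$.

Fix $m\in\w$. Call a family \emph{bad} if it is an uncountable, almost disjoint, $(t,m)$-calm family of infinite sets, all of which belong to $M$. By Lemma~\ref{lem:calm}(2), it suffices to prove that $M[G]$ contains no bad family.

We first show that $M[G_\w]$ contains none. Suppose some $p\in G_\w$ forces that $\dot\B$ is bad. For $j\in\w$, let
\[
\B_j=\{B\in M:\text{ some }q\in G_j\text{ forces }\check B\in\dot\B\}\in M[G_j].
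\]
Because supports are finite, $\B=\bigcup_j\B_j$. Choose $j$ large enough that $p\in G_j$ and $\B_j$ is uncountable. Then in $M[G_j]$, every condition of the quotient $\PP_\w/G_j$ forces that $\B_j$ is $(t,m)$-calm.

By Lemma~\ref{lem:calm}(1), there are distinct $B,C\in\B_j$ such that $n=\max(B\cap C)$ is at least $\max\{j,m\}$. The coordinates $n^B$ and $n^C$ are distinct and larger than $j$. Consider the condition that is $\dot q^0_{n^B}$ at coordinate $n^B$, is $\dot q^1_{n^C}$ at coordinate $n^C$, and is trivial elsewhere. It belongs to the quotient and forces $t(n^B)\neq t(n^C)$, a contradiction.

Now work in $M[G_\w]$. The rest of the iteration is a finite support iteration of Knaster posets, so it is Knaster. Suppose that one of its conditions, $p$, forces that $\dot\B$ is bad. Choose distinct sets $B_\xi\in M$ and conditions $p_\xi\leq p$, for $\xi<\w_1$, such that $p_\xi$ forces $\check B_\xi\in\dot\B$. There is an uncountable $I\sub\w_1$ such that the $p_\xi$ with $\xi\in I$ are pairwise compatible. Being almost disjoint and being $(t,m)$-calm are absolute properties that depend only on pairs of sets. Hence $\{B_\xi:\xi\in I\}$ is a bad family in $M[G_\w]$, which we have shown to be impossible.
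\end{proof}

This completes the proof of the Main Theorem.

\section{Cohen reals leave only the powers of the shift}\label{sec:Cohen}

In this section we prove Theorem~\ref{thm:Cohen}. The plan is to show that an automorphism commuting with $\s$ must respect the operation of copying one interval into the next. For suitably chosen intervals, this determines the automorphism.

\begin{definition}
Let $Z=\{z_0<z_1<\cdots\}$ be infinite, with $z_0=0$. The \emph{blocks} of $Z$ are the intervals $[z_i,z_{i+1})$. A \emph{partial selector} for $Z$ is a set meeting each block at most once. A \emph{selector} $S$ meets each block exactly once, and $S(i)$ denotes its point in the $i$th block.

For $X\sub\w$, let $\sh_Z(X)$ be the set of those $z_i$ whose block meets $X$. For $Y\sub Z$, let $\bl_Z(Y)$ be the union of the blocks that begin at points of $Y$. Both operations respect equality modulo finite sets, and we apply them to classes as well.
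\end{definition}

\begin{lemma}\label{lem:blocks}
Suppose that $\phi$ commutes with $\s$ and $\phi([Z])=[Z']$, where $0\in Z\cap Z'$. Then $\phi\circ\bl_Z=\bl_{Z'}\circ\phi$ and $\phi\circ\sh_Z=\sh_{Z'}\circ\phi$. Furthermore, $\phi$ maps the classes of (partial) selectors for $Z$ onto the classes of (partial) selectors for $Z'$.
\end{lemma}

\begin{proof}
Each of these notions is definable from $\s$ and $z=[Z]$. For $y\leq z$, the element $\bl_Z(y)$ is the unique $u$ with $u\wedge z=y$ and $u\mathbin{\triangle}\s(u)\leq z$. The element $\sh_Z(x)$ is the least $y\leq z$ with $x\leq\bl_Z(y)$. An element $x$ is the class of a partial selector if and only if $\sh_Z$ sends any two disjoint elements below $x$ to disjoint elements. It is the class of a selector if, in addition, $\sh_Z(x)=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cohen}]
Let $G$ be $\Fn(\kappa,2)$-generic over $V$, where $\kappa\geq\aleph_2$, and work in $V[G]$. This forcing can be arranged as a finite support iteration of length $\kappa+\w_1$, and it makes \ch\ fail. By the Main Theorem, no automorphism reverses the shift. So we may fix an automorphism $\phi$ that commutes with $\s$, and we must show that it is a power of $\s$.

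\medskip
\noindent\emph{Step 1: The copying map.}
Let $z_i=i(i+1)/2$ and $Z=\{z_i:i\in\w\}$, so that the $i$th block of $Z$ has length $i+1$. Define
\[
c(z_i+j)=z_{i+1}+j\quad(j\leq i),\qquad E_r=\{z_i+j:j\leq i,\ j\in r\}\quad(r\sub\w).
\]
Then $n\in E_r$ if and only if $c(n)\in E_r$. If $U$ is a selector for $Z$, then $c[U]$ is a selector modulo a finite set, and
\[
\sh_Z([c[U]\cap E_r])=\s_Z\bigl(\sh_Z([U\cap E_r])\bigr).
\]

Choose $Z'=\{0=z'_0<z'_1<\cdots\}$ with $\phi([Z])=[Z']$, and let $J_i=[z'_i,z'_{i+1})$. Since $Z\cap(Z+1)$ is finite, so is $Z'\cap(Z'+1)$, and hence almost every $J_i$ has at least two points. For each $r$, choose $E'_r$ with $\phi([E_r])=[E'_r]$.

Given a selector $S$ for $Z'$, choose a selector $U$ for $Z$ with $\phi([U])=[S]$. Then choose a selector $S^+$ for $Z'$ with $\phi([c[U]])=[S^+]$. Apply $\phi$ to the last display, using Lemmas~\ref{lem:return} and~\ref{lem:blocks}. We find that for every $r\sub\w$,
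\begin{equation}\label{eq:copy}
S(i)\in E'_r\iff S^+(i+1)\in E'_r
\end{equation}
for almost all $i$.

\medskip
\noindent\emph{Step 2: The operation $S\mapsto S^+$ is induced by a function on $\w$.}
Let $L$ consist of $\aleph_1$ of the Cohen reals added by $G$, viewed as subsets of $\w$. Every meager set in $V[G]$ is covered by a meager Borel set whose code depends on countably many coordinates. So every uncountable subset of $L$ is nonmeager.

Choose $K\sub\kappa$ in $V$, of size $\aleph_1$, such that $M=V[G\rest K]$ contains $Z'$, all $E'_r$ with $r\in L$, and all $E'_{\{j\}}$ with $j\in\w$. In $M$, let $\CC$ be the poset of finite partial functions $p$ on $\w$ with $p(i)\in J_i$ for all $i\in\operatorname{dom}(p)$. Since $\CC$ is countable and $\kappa\setminus K$ is infinite, we have $V[G]=M[H]$ for some $H$ that is $\CC\times\Fn(\kappa\setminus K,2)$-generic over $M$.

Let $S$ be the selector for $Z'$ added by $\CC$. There is a countable $N\sub\kappa\setminus K$ in $M$ such that $S^+$ has a name $\dot S^+$ for the countable poset $\PP=\CC\times\Fn(N,2)$. We may assume that $\dot S^+$ is forced to be a selector for $Z'$.

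For each $r\in L$, there are $p\in H\cap\PP$ and $m\in\w$ such that $p$ forces \eqref{eq:copy} for all $i\geq m$. One pair $(p,m)$ works for all $r$ in an uncountable set $Y_0\sub L$. Being nonmeager, $Y_0$ is dense in some basic open set $\{r:r\cap\ell=w\}$. Put
\[
Y=Y_0\cup\{\{j\}:j<\ell\}.
\]
Strengthen $p$ and increase $m$ so that $p$ forces \eqref{eq:copy} for all $r\in Y$ and all $i\geq m$, and so that the $\CC$-part of $p$ has domain contained in $m$.

For $i\geq m$ and $n\in J_i$, choose an extension of $p$ that forces $\dot S(i)=n$ and decides $\dot S^+(i+1)$. Call the decided value $g(n)$. Then $g[J_i]\sub J_{i+1}$, and
\begin{equation}\label{eq:g}
n\in E'_r\iff g(n)\in E'_r\qquad\text{for all }n\geq z'_m\text{ and all }r\in Y.
\end{equation}

\smallskip
\noindent\textbf{Claim:} Let $S_1$ and $S_2$ be selectors for $Z'$. Suppose that for each $r\in Y$, we have $S_1(i)\in E'_r\Leftrightarrow S_2(i)\in E'_r$ for almost all $i$. Then $[S_1]=[S_2]$.

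\smallskip
Pull $S_1$ and $S_2$ back by $\phi$ to selectors $\{z_i+j_i:i\in\w\}$ and $\{z_i+k_i:i\in\w\}$ for $Z$. By Lemma~\ref{lem:blocks}, each $r\in Y$ satisfies $j_i\in r\Leftrightarrow k_i\in r$ for almost all $i$. Suppose that $j_i\neq k_i$ for infinitely many $i$.

If a single pair $j<k$ occurs infinitely often as $\{j_i,k_i\}$, then some $r\in Y$ contains $j$ but not $k$. Indeed, we may take $r=\{j\}$ if $j<\ell$, and otherwise use the density of $Y_0$. If no pair occurs infinitely often, then comeagerly many $r$ contain exactly one of $j_i,k_i$ for infinitely many $i$, and one such $r$ lies in $Y_0$. Both cases are contradictory. \hfill$\dashv$

\smallskip
Let $T$ be any selector for $Z'$. Equation \eqref{eq:copy} for $T$, together with \eqref{eq:g} and the Claim, gives $[T^+]=[g[T]]$. This extends to partial selectors. If $X$ is a subset of a selector $U$ for $Z$, then
\[
[c[X]]=[c[U]]\wedge\bl_Z\bigl(\s_Z(\sh_Z([X]))\bigr),
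\]
and the same formula holds for $g$ and $Z'$. By Lemmas~\ref{lem:return} and~\ref{lem:blocks}, we conclude that
\begin{equation}\label{eq:conj}
\phi([X])=[X']\quad\text{implies}\quad\phi([c[X]])=[g[X']]
\end{equation}
for every partial selector $X$ for $Z$.

\medskip
\noindent\emph{Step 3: The function $g$ is a copying map.}
We have $[c[Z]]=[Z]$ and $[c[Z-1]]=[Z-2]$. Since $\phi$ commutes with $\s$, \eqref{eq:conj} gives $[g[Z']]=[Z']$ and $[g[Z'-1]]=[Z'-2]$. Recalling that $g[J_i]\sub J_{i+1}$, we see that for almost all $i$,
\begin{equation}\label{eq:ends}
g(z'_i)=z'_{i+1}\qquad\text{and}\qquad g(z'_{i+1}-1)=z'_{i+2}-2 .
\end{equation}

Next we show that $g(n+1)=g(n)+1$ for almost all $n\notin Z'-1$. If not, choose an infinite set $X'$ of counterexamples with at most one point in any two consecutive blocks. Choose a partial selector $X$ for $Z$, disjoint from $Z-1$, with $\phi([X])=[X']$. Then $X+1$ is a partial selector, and $c[X+1]=c[X]+1$. So \eqref{eq:conj} gives $[g[X'+1]]=[g[X']+1]$. If $n\in X'\cap J_i$ with $i$ large, then $g(n+1)\in J_{i+1}$, and the only point of $g[X']+1$ that can lie in $J_{i+1}$ is $g(n)+1$. Thus $g(n+1)=g(n)+1$ for almost all $n\in X'$, a contradiction.

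Together with \eqref{eq:ends}, this shows that for almost all $i$,
\[
g(z'_i+j)=z'_{i+1}+j\quad\text{for all }j<|J_i|,\qquad\text{and}\qquad|J_{i+1}|=|J_i|+1 .
\]
Hence there is an integer $a$ such that $|J_i|=i+a+1$ for almost all $i$. It follows that $z'_i-z_{i+a}$ is eventually constant, say with value $k$. Then $[Z']=[Z+k]$, and $g(n)=c(n-k)+k$ for almost all $n$.

Replacing $\phi$ by $\s^{-k}\circ\phi$, we may assume from now on that $Z'=Z$ and that \eqref{eq:conj} holds with $g=c$. It remains to prove that $\phi$ is the identity.

\medskip
\noindent\emph{Step 4: The fixed elements are dense.}
Fix $r\sub\w$, and let $[E'_r]=\phi([E_r])$. Now \eqref{eq:copy} holds for every selector $S$, with $[S^+]=[c[S]]$. Therefore $n\in E'_r\Leftrightarrow c(n)\in E'_r$ for almost all $n$, since otherwise some selector would contain infinitely many counterexamples. It follows that $[E'_r]=[E_{r'}]$ for some $r'\sub\w$. But $j\in r$ if and only if $\s^j([Z])\leq[E_r]$, the same holds for $r'$, and $\phi$ fixes $\s^j([Z])$. So $r'=r$. Thus $\phi$ fixes every $[E_r]$.

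Because $E_r\cap(Z-1)=\{z_i+i:i\in r\}$, the map $\phi$ fixes every element below $[Z-1]$. Hence it fixes every $y\leq[Z]$, and every $\bl_Z(y)$.

Let $X\sub\w$ be infinite. Choose points $x_n=z_{i_n}+j_n\in X$, with $j_n\leq i_n$ and $i_0<i_1<\cdots$, such that either the $j_n$ are constant or else $j_{n+1}>i_n$ for all $n$. Let $x=[\{x_n:n\in\w\}]$ and $y=[\{z_{i_n}:n\in\w\}]$. In the first case, $x=\s^{j_0}(y)$. In the second case, let $r=\{j_n:n\in\w\}$ and $A=E_r\cup Z$. Then $x_n$ is the last point of $A$ in its block, so
\[
x=\s_A^{-1}([Z])\wedge\bl_Z(y).
\]
In either case $\phi(x)=x$. For the second case we use Lemma~\ref{lem:return} and the fact that $\phi$ fixes $[A]$.

So every nonzero element lies above a nonzero element fixed by $\phi$. For any $u$, a fixed element below $u-\phi(u)$ is also below $\phi(u)$, and hence is zero. Therefore $u\leq\phi(u)$ for all $u$. Applying this to complements shows that $\phi$ is the identity.
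\end{proof}

\section{Some consequences, and where the method stops}\label{sec:cor}

The Main Theorem applies to the Cohen and Hechler models. It also shows that \ch\ cannot be weakened, in Theorem~\ref{thm:Brian}, to the assumption that every cardinal in Cicho\'n's diagram is $\aleph_1$.

\begin{corollary}
It is consistent that $\mathrm{cof}(\mathcal N)=\aleph_1$ and that $\s$ and $\s^{-1}$ are not conjugate.
\end{corollary}

\begin{proof}
Over a model of $\neg\ch$, iterate amoeba forcing $\w_1$ times with finite supports. Amoeba forcing is $\s$-linked, and it makes the union of all previously coded null sets null. So $\mathrm{cof}(\mathcal N)=\aleph_1<\mathfrak c$ in the extension, and the Main Theorem applies.
\end{proof}

Two more of the standard models can be handled by Lemma~\ref{lem:return}. An automorphism is \emph{somewhere trivial} if, for some infinite $A$, its restriction below $[A]$ is induced by a bijection from a cofinite subset of $A$ onto a subset of $\w$. In the Sacks and Mathias models, every automorphism is somewhere trivial. See Brian and Dow \cite{BD1}, who prove this for the Mathias model and recall the earlier result for the Sacks model.

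\begin{theorem}
No somewhere trivial automorphism reverses the shift. In particular, $\s$ and $\s^{-1}$ are not conjugate in the Sacks model or in the Mathias model.
\end{theorem}

\begin{proof}
Suppose $\phi$ reverses the shift and is induced below $[A]$ by a bijection $h$ with range $B$. By Lemma~\ref{lem:return}, the maps $h$ and $n\mapsto h(n^A)^B$ induce the same isomorphism below $[A]$. Two such injections must agree at almost all $n\in A$. Then $h(n^A)<h(n)$ for almost all $n\in A$, which gives an infinite decreasing sequence of natural numbers.
\end{proof}

Now let $f$ be a bijection between cofinite subsets of $\w$, and let $\alpha_f$ be the trivial automorphism it induces. Its \emph{index} is the number of $\N$-like orbits of $f$ minus the number of reverse $\N$-like orbits. Both numbers are finite. Brian and Farah \cite{BF} proved in \zfc\ that conjugacy preserves the parity of the index. Their analysis of the fixed elements of $\alpha_f$ also yields the following.

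\begin{theorem}
If $\s$ and $\s^{-1}$ are not conjugate, then conjugate trivial automorphisms have the same index. Consequently, under \ma, the index is a conjugacy invariant if and only if \ch\ fails.
\end{theorem}

\begin{proof}
A \emph{forward ray} of $f$ is an $\N$-like orbit or the forward half of a $\Z$-like orbit. \emph{Backward rays} are defined symmetrically. The two halves of a $\Z$-like orbit are called \emph{partners}. By \cite[Section 3]{BF}, the classes of rays are exactly the atoms of the algebra of elements fixed by $\alpha_f$.

A conjugacy $\gamma$ from $\alpha_f$ to $\alpha_g$ therefore induces a bijection between the rays of $f$ and those of $g$. Below a forward ray the automorphism is a copy of $\s$, and below a backward ray it is a copy of $\s^{-1}$. By hypothesis, then, this bijection preserves direction.

We claim that it sends almost all pairs of partners to pairs of partners. Suppose not. Since each ray has at most one partner, we can find infinitely many $\Z$-like orbits of $f$ such that no two images of their rays are partners. The union of these orbits is $f$-invariant, so $\gamma$ maps its class to some $[A]$ with $A\mathbin{\triangle}g[A]$ finite. However, infinitely many $\Z$-like orbits of $g$ have one ray almost contained in $A$ and the other almost disjoint from $A$. Each of these orbits meets $A\mathbin{\triangle}g[A]$, a contradiction.

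Discard the pairs of partners that are sent to pairs of partners, along with their images. Finitely many rays remain on each side, and they are in direction-preserving bijection. On each side, the number of remaining forward rays minus the number of remaining backward rays is the index.

The last assertion follows from the Main Theorem, because $\s$ and $\s^{-1}$ have indices $1$ and $-1$.
\end{proof}

Finally, the argument of Section~\ref{sec:MA} cannot be carried over to $\s$-centered posets. If $\QQ_\A$ were $\s$-centered, then for some uncountable $\B\sub\A$, each finite subfamily of $\B$ would have its forks separated by a coloring with $d^2$ colors. By compactness, a single such coloring would separate all the forks of $\B$. Lemma~\ref{lem:calm} would then show that $\A$ is not predictable. So $\QQ_\A$ fails to be $\s$-centered for exactly the families we need to treat, and we leave the following unanswered.

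\begin{question}
Can $\s$ and $\s^{-1}$ be conjugate when $\mathfrak p>\aleph_1$? Can they be conjugate when $\mathrm{add}(\mathcal N)>\aleph_1$?
\end{question}

\end{document}
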